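\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\rd}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\title[Area comparison and splitting by variation of constants]
{Area Comparison and Splitting of 3-Manifolds \\ by Variation of Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the area comparison theorem of Micallef and
Moraru \cite{MM} for 3-manifolds with scalar curvature bounded below, and
of the splitting theorems of \cite{CG}, \cite{BBN} and \cite{N}. Along a
constant mean curvature foliation, area and mean curvature solve a linear
system of two ordinary differential equations whose source term measures
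the failure of the metric to be a product. Variation of constants then
gives the comparison and its equality case together, with no estimates
and no division into cases.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

In a manifold of nonnegative Ricci curvature, a closed, two-sided, minimal
hypersurface has at least as much area as the nearby hypersurfaces
parallel to it. This is a case of Theorem 3.2 (d) of Heintze and Karcher
\cite{HK}, and it forces the metric to be a product near any such
hypersurface that minimises area. In dimension three, part of this picture
survives when only the scalar curvature is bounded below.

Throughout, $M$ is a smooth Riemannian 3-manifold whose scalar curvature
satisfies $R \geqslant R_0$ for a constant $R_0$, and $\Sigma$ is a closed,
connected, two-sided surface immersed in $M$, with unit normal $\nu$,
induced metric $g_\Sigma$ and area $|\Sigma|$. By the \emph{graph} of a
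small function $u$ on $\Sigma$ we mean the immersion
$x \mapsto \exp_x(u(x)\nu(x))$. We call $\Sigma$ \emph{locally
area-minimising} if the graph of every smooth function which is
sufficiently small in $C^2$ has area at least $|\Sigma|$.

The second variation argument of Schoen and Yau \cite{SY} shows that
$R_0|\Sigma| \leqslant 4\pi\chi(\Sigma)$ when $\Sigma$ is minimal and
stable; see also \cite{SZ}. When equality holds, an argument of
Fischer-Colbrie and Schoen \cite{FCS} gives
\begin{enumerate}
\item[(i)] the second fundamental form of $\Sigma$ vanishes,
\item[(ii)] $R = R_0$ on $\Sigma$, and
\item[(iii)] $\Ric(\nu,\nu) = 0$ on $\Sigma$.
\end{enumerate}
Near such a surface, the role of the parallel surfaces is taken over by
the following family, which was used in \cite{ACG}, \cite{BBN} and
\cite{N}. We include its construction.

\begin{prop}\label{cmc}
Suppose that \textup{(i)} and \textup{(iii)} hold. Then, for some
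$\ep > 0$, there is a smooth function $w$ on $\Sigma \times (-\ep,\ep)$
with
\[
w(\cdot,0) = 0, \qquad \rd_t w(\cdot,0) = 1, \qquad
\int_\Sigma w(\cdot,t)\,dA = t\,|\Sigma|,
\]
such that the graph $\Sigma_t$ of $w(\cdot,t)$ has constant mean curvature
$H(t)$ for every $t$.
\end{prop}

The next statement is Theorem 2 of Micallef and Moraru \cite{MM}, together
with a description of the equality case.

\begin{thm}\label{comparison}
Suppose that \textup{(i)}, \textup{(ii)} and \textup{(iii)} hold. Then
$\Sigma$ has Gauss curvature $\frac12 R_0$, and
$R_0|\Sigma| = 4\pi\chi(\Sigma)$. Let $\Sigma_t$ be any family as in
Proposition \ref{cmc} and put $A(t) := |\Sigma_t|$. There is a
$\delta \in (0,\ep)$ such that
\[
A(t) \leqslant A(0) \qquad \text{whenever } |t| < \delta .
\]
If $A(\tau) = A(0)$ for some $0 < |\tau| < \delta$, then the region swept
out by the surfaces from $\Sigma_0$ to $\Sigma_\tau$ is a product: for some
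interval $J$ with end point $0$, the map $(x,r) \mapsto \exp_x(r\nu(x))$ is
a local isometry from $(\Sigma \times J,\, g_\Sigma + dr^2)$ onto this
region.
\end{thm}

The equality case leads directly to the splitting theorem, Theorem 3 of
\cite{MM}. Its three parts are due, respectively, to Bray, Brendle and
Neves \cite{BBN}, to Cai and Galloway \cite{CG} and to Nunes \cite{N}.

\begin{thm}\label{splitting}
Suppose that $\Sigma$ is embedded and locally area-minimising, and that
$R_0|\Sigma| \geqslant 4\pi\chi(\Sigma)$. Then $g_\Sigma$ has Gauss
curvature $\frac12 R_0$ and, for some $\eta > 0$, a neighbourhood of
$\Sigma$ is isometric to
$(\Sigma \times (-\eta,\eta),\, g_\Sigma + dr^2)$. For oriented $\Sigma$ of
genus $\gamma$, this applies in each of the following situations.
\begin{enumerate}
\item $R_0 = 2$ and $|\Sigma| = 4\pi$. Here $\Sigma$ is the round sphere of
radius $1$.
\item $R_0 = 0$ and $\gamma = 1$. Here $\Sigma$ and its neighbourhood are
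flat.
\item $R_0 = -2$, $\gamma \geqslant 2$ and $|\Sigma| = 4\pi(\gamma-1)$.
Here $\Sigma$ is hyperbolic.
\end{enumerate}
\end{thm}

The closest earlier proof is that of \cite{MM}. There, the Jacobi equation
of the family $\Sigma_t$ is divided by the lapse and integrated, and the
terms of favourable sign are dropped. What remains is an
integro-differential inequality for $H$. It is studied separately for
$R_0 > 0$, $R_0 = 0$ and $R_0 < 0$, the first and last cases by different
arguments by contradiction. The splitting is then obtained by repeating
the stability analysis on every leaf and proving that the unit normal is
parallel. Ambrozio \cite{Amb} follows the same route for free boundary
surfaces, and Moraru \cite{Mor} and Mendes \cite[Lemma 3.2]{Men} adapt the
analysis for $R_0 \leqslant 0$ to more general settings. The case $R_0 = 0$
has long had a short proof, because the inequality then reads
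$H' \leqslant 0$; see \cite{Gal} and \cite{MM}.

We keep the foliation and the integration of the Jacobi equation, and
replace the analysis that follows them. The point is to drop nothing. If
the terms of favourable sign are collected into one function
$E \geqslant 0$, the pair $(A - A(0), H)$ solves a \emph{linear} system
with source $E$ and zero initial data. Hence
\[
H(t) = -\int_0^t k(t,s)\,E(s)\,ds,
\]
and the kernel $k$ is positive for short times simply because a
fundamental matrix starts at the identity. This one formula covers every
$R_0$ and both sides of $\Sigma$. Moreover, $E = 0$ says that the metric is
a product, so stability is never needed on any leaf other than $\Sigma$.
We have not seen this use of variation of constants elsewhere. The
remaining ingredients are known: identity \eqref{identity} below is the
computation of \cite{MM} with all its terms retained, as in
\cite[Section 4]{Amb}, and we read off the product metric in the same way
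as \cite[Theorem 3.3]{Men}.

\section{The proofs}

For a closed surface $S$ immersed in $M$ with unit normal $\nu$, let
$B = \nabla\nu$ be the second fundamental form, $H$ its trace and $K$ the
Gauss curvature. By the Gauss equation, the Jacobi operator of $S$ is
\begin{equation}\label{Jacobi}
L := -\Delta - \Ric(\nu,\nu) - \|B\|^2
   = -\Delta + K - \tfrac12\big(R + H^2 + \|B\|^2\big).
\end{equation}
When $S$ moves with velocity $\rho\nu$, its metric, area element and mean
curvature change according to the standard formulae
(see \cite[Theorem 3.2]{HP})
\begin{equation}\label{variation}
\rd_t g_t = 2\rho B, \qquad \rd_t\, dA = H\rho\,dA, \qquad \rd_t H = L\rho .
\end{equation}
If $\rho > 0$, then $\int_S \rho^{-1}\Delta\rho\,dA =
\int_S \|\nabla\log\rho\|^2\,dA$. So \eqref{Jacobi} and the Gauss--Bonnet
theorem give
\begin{equation}\label{identity}
\int_S \frac{L\rho}{\rho}\,dA
 = 2\pi\chi(S) - \tfrac12 R_0|S| - \cE(S,\rho),
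\end{equation}
where
\[
\cE(S,\rho) := \int_S \Big\{ \|\nabla\log\rho\|^2
 + \tfrac12\big(R - R_0 + H^2 + \|B\|^2\big) \Big\}\,dA \geqslant 0 .
\]

\begin{proof}[Proof of Proposition \ref{cmc}]
Fix $\alpha \in (0,1)$. Let $\cH(u)$ be the mean curvature of the graph of
$u$, and let a bar denote the mean value over $(\Sigma,g_\Sigma)$. The map
\[
\Psi(u) := \cH(u) - \overline{\cH(u)} + \bar u
\]
is smooth from a neighbourhood of $0$ in $C^{2,\alpha}(\Sigma)$ to
$C^{0,\alpha}(\Sigma)$, and $\Psi(0) = 0$. By (i) and (iii) we have
$L = -\Delta$ on $\Sigma$. Thus $D\Psi(0)u = -\Delta u + \bar u$, which is
an isomorphism because $\Sigma$ is closed and connected. The inverse
function theorem allows us to define $w(\cdot,t) := \Psi^{-1}(t)$ for small
constants $t$. Then $w(\cdot,0) = 0$ and
$\rd_t w(\cdot,0) = D\Psi(0)^{-1}1 = 1$. Averaging the equation
$\Psi(w) = t$ gives $\bar w = t$, and the equation then says that $\cH(w)$
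is constant on $\Sigma$. Elliptic regularity, applied to this last equation
and to its $t$-derivatives, shows that $w$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Inserting (i)--(iii) in \eqref{Jacobi} gives $K = \frac12 R_0$ on $\Sigma$,
and so $\frac12 R_0 A(0) = 2\pi\chi(\Sigma)$.

Since $\rd_t w(\cdot,0) = 1$, the map
$(x,t) \mapsto \exp_x(w(x,t)\nu(x))$ is a local diffeomorphism once $\ep$ is
small enough. Pull the metric of $M$ back to $\Sigma \times (-\ep,\ep)$,
and identify the leaves $\Sigma_t$ with one another along their orthogonal
trajectories. The metric takes the form
\[
\rho_t^2\,dt^2 + g_t, \qquad \rho_t > 0, \quad g_0 = g_\Sigma,
\]
and the leaves move with normal speed $\rho_t$. Put
\[
a := A - A(0), \quad
\xi := \int_{\Sigma_t}\rho_t\,dA, \quad
\phi := \int_{\Sigma_t}\frac{dA}{\rho_t}, \quad
E := \cE(\Sigma_t,\rho_t).
\]
These are smooth functions of $t$, with $\xi, \phi > 0$ and
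$E \geqslant 0$. Both $H(t)$ and $L\rho_t = H'(t)$ are constant on
$\Sigma_t$, so \eqref{variation} and \eqref{identity} become
\begin{equation}\label{system}
a' = \xi H, \qquad \phi H' = -\tfrac12 R_0\,a - E, \qquad a(0) = H(0) = 0 .
\end{equation}

We regard \eqref{system} as an inhomogeneous linear system for $(a,H)$. Let
$Y(t)$ be its fundamental matrix, that is,
\[
Y' = \begin{pmatrix} 0 & \xi \\ -R_0/(2\phi) & 0 \end{pmatrix} Y,
\qquad Y(0) = I .
\]
By variation of constants,
\begin{equation}\label{formula}
H(t) = -\int_0^t k(t,s)\,E(s)\,ds, \qquad
k(t,s) := \frac{\big[Y(t)Y(s)^{-1}\big]_{22}}{\phi(s)} .
\end{equation}
The function $k$ is continuous and $k(0,0) = 1/\phi(0)$, so $k > 0$ on some
square $(-\delta,\delta)^2$. Hence $tH(t) \leqslant 0$ for $|t| < \delta$.
As $A' = \xi H$, the area is nondecreasing on $(-\delta,0]$ and
nonincreasing on $[0,\delta)$. In particular $A(t) \leqslant A(0)$.

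Suppose now that $A(\tau) = A(0)$. By monotonicity, $a$ vanishes between
$0$ and $\tau$. By \eqref{system}, so do $H$ and then $E$. Thus each leaf
in this range has $B = 0$ and constant $\rho_t$, and $g_t = g_\Sigma$ by
\eqref{variation}. In the variable $r := \int_0^t \rho_s\,ds$ the metric is
$g_\Sigma + dr^2$. The $r$-curves are then unit speed geodesics normal to
$\Sigma$, so the point $(x,r)$ corresponds to $\exp_x(r\nu(x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{splitting}]
The surface $\Sigma$ is minimal, and its second variation
$Q(f) := \int_\Sigma f\,Lf\,dA$ is nonnegative. Identity \eqref{identity}
with $\rho = 1$ gives
\[
0 \leqslant Q(1)
 = \big(2\pi\chi(\Sigma) - \tfrac12 R_0|\Sigma|\big) - \cE(\Sigma,1)
 \leqslant -\cE(\Sigma,1) \leqslant 0 .
\]
So $\cE(\Sigma,1) = 0$, which is (i) and (ii). Also $f = 1$ minimises $Q$,
whence $L1 = 0$, and this is (iii).

Theorem \ref{comparison} now applies. Since $\Sigma$ is locally
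area-minimising, $A(\tau) = A(0)$ for all small $\tau$ of either sign. The
normal exponential map is therefore a local isometry on
$(\Sigma \times (-\eta,\eta),\, g_\Sigma + dr^2)$ for some $\eta > 0$. It is
injective for small $\eta$, because $\Sigma$ is compact and embedded.

It remains to check the three listed situations. In (1) we have
$R_0|\Sigma| = 8\pi \geqslant 4\pi\chi(\Sigma)$, and in (2) and (3) we have
$R_0|\Sigma| = 8\pi(1-\gamma) = 4\pi\chi(\Sigma)$. The stated descriptions
of $\Sigma$ follow from $K = \frac12 R_0$ and the Gauss--Bonnet theorem.
\end{proof}

\begin{rem}
For the product metric $g_\Sigma + dt^2$ we have $\xi = \phi = |\Sigma|$,
and $|\Sigma|\,k(t,s)$ equals $\cos(t-s)$, $1$ or $\cosh(t-s)$ according as
$R_0$ is $2$, $0$ or $-2$. These are the three cases of \cite{MM}. The
proof above uses only what they have in common, namely their value at
$t = s$.
\end{rem}

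\begin{thebibliography}{99}

\bibitem{Amb} L.~Ambrozio, \emph{Rigidity of area-minimizing free boundary
surfaces in mean convex three-manifolds}, J. Geom. Anal. \textbf{25}
(2015); arXiv:1301.6257.

\bibitem{ACG} L.~Andersson, M.~Cai and G.~Galloway, \emph{Rigidity and
positivity of mass for asymptotically hyperbolic manifolds}, Ann. Henri
Poincar\'e \textbf{9} (2008), 1--33.

\bibitem{BBN} H.~Bray, S.~Brendle and A.~Neves, \emph{Rigidity of
area-minimizing two-spheres in three-manifolds}, Comm. Anal. Geom.
\textbf{18} (2010); arXiv:1002.2814.

\bibitem{CG} M.~Cai and G.~Galloway, \emph{Rigidity of area minimizing tori
in 3-manifolds of nonnegative scalar curvature}, Comm. Anal. Geom.
\textbf{8} (2000), 565--573.

\bibitem{FCS} D.~Fischer-Colbrie and R.~Schoen, \emph{The structure of
complete stable minimal surfaces in 3-manifolds of non-negative scalar
curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

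\bibitem{Gal} G.~Galloway, \emph{Stability and rigidity of extremal surfaces
in Riemannian geometry and general relativity}, arXiv:1101.5549.

\bibitem{HK} E.~Heintze and H.~Karcher, \emph{A general comparison theorem
with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{11} (1978), 451--470.

\bibitem{HP} G.~Huisken and A.~Polden, \emph{Geometric evolution equations
for hypersurfaces}, Lecture Notes in Math. \textbf{1713}, Springer, 1999,
45--84.

\bibitem{Men} A.~Mendes, \emph{Rigidity of marginally outer trapped
(hyper)surfaces with negative $\sigma$-constant}, Trans. Amer. Math. Soc.
\textbf{372} (2019); arXiv:1609.01579.

\bibitem{MM} M.~Micallef and V.~Moraru, \emph{Splitting of 3-manifolds and
rigidity of area-minimising surfaces}, Proc. Amer. Math. Soc. \textbf{143}
(2015); arXiv:1107.5346.

\bibitem{Mor} V.~Moraru, \emph{On area comparison and rigidity involving the
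scalar curvature}, J. Geom. Anal. \textbf{26} (2016); arXiv:1309.1050.

\bibitem{N} I.~Nunes, \emph{Rigidity of area-minimizing hyperbolic surfaces
in three-manifolds}, J. Geom. Anal. \textbf{23} (2013); arXiv:1103.4805.

\bibitem{SY} R.~Schoen and S.-T.~Yau, \emph{Existence of incompressible
minimal surfaces and the topology of three dimensional manifolds with
non-negative scalar curvature}, Ann. of Math. \textbf{110} (1979), 127--142.

\bibitem{SZ} Y.~Shen and S.~Zhu, \emph{Rigidity of stable minimal
hypersurfaces}, Math. Ann. \textbf{309} (1997), 107--116.

\end{thebibliography}

\end{document}
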